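\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}

\title{Counting lines in peelable and geodetic metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen and Chv\'atal conjectured that a metric space with $n$ points has either a line containing every point or at least $n$ lines. No linear lower bound is known in general. We prove one for two classes of spaces. If every non-empty subset has an extreme point, then in the absence of a universal line there are at least $(n-1)/4$ lines. This covers all subspaces of chordal graphs and all betweenness relations given by shortest paths in acyclic digraphs. If instead geodesics are unique, then all but $3m+1$ of the points, where $m$ is the number of lines, have a special local structure detected by an Euler characteristic. This gives a linear bound for generically weighted graphs whose average degree is bounded below $4$ by a fixed margin. The general conjecture remains open.
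\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
A non-collinear set of $n$ points in the plane determines at least $n$ lines. This is a special case of a theorem of de Bruijn and Erd\H{o}s~\cite{dBE}, and Chen and Chv\'atal~\cite{CC} proposed that it holds in every finite metric space $X$. The \emph{line} $L(a,b)$ through distinct points $a$ and $b$ consists of those $x$ for which one of the three distances among $a,b,x$ is the sum of the other two. A line is \emph{universal} if it is all of $X$. The conjecture states that a space with $n\geqslant2$ points and no universal line has at least $n$ distinct lines.

Metric lines behave much worse than Euclidean ones. They can meet in many points, and one can properly contain another. For example, the five-cycle graph has ten lines, five of size three and five of size four, and each of the smaller lines lies in two of the larger ones.

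Aboulker, Chen, Huzhang, Kapadia and Supko~\cite{ACHKS} showed that there are always $\Omega(n^{1/2})$ lines. Huang~\cite{Huang} raised this to $\Omega(n^{2/3})$, which is the best general bound in the literature that we know of. Linear bounds are known for spaces with a bounded number of distances~\cite{ACHKS} and for subsets of the $\ell_1$ plane~\cite{KP,Kantor}. The conjecture itself is known for chordal graphs~\cite{Chordal} and for the betweenness relations of posets~\cite{Posets}, among other cases; see the survey~\cite{Survey}.

In this paper we prove linear bounds for two further classes, with absolute constants. We do not settle the conjecture, or its linear weakening, for all metric spaces, and we do not improve Huang's general exponent.

Our starting point is the linear algebra proof of Fisher's inequality~\cite{Bose}. In the plane, the lines through a point $z$ cover every other point exactly once. Adding up their indicator functions and subtracting the constant function therefore isolates $z$. In a metric space this fails for two reasons: a geodesic can pass through $z$ and continue in several directions, and two geodesics from $z$ can part and meet again. Each of our classes removes one of these difficulties, and the work lies in handling the other.

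\subsection{Peelable spaces}
Call a finite metric space \emph{peelable} if every non-empty subset has an extreme point, that is, a point which is not between two others of the subset. No restriction is placed on the number of geodesics between two points. Theorem~\ref{peel:theorem} shows that a peelable space with $n$ points and no universal line has at least
\[
 \frac{n-1}{4}
\]
lines. Up to the constant this is best possible.

Chordal graphs and posets give peelable spaces, so the theorem extends the results of~\cite{Chordal} and~\cite{Posets} at the cost of a constant factor. It applies to arbitrary sets of vertices of a chordal graph, and to shortest paths in acyclic digraphs with arbitrary lengths. The points at which the linear algebra breaks down are counted by a separate argument, which assigns lines to them directly.

\subsection{Geodetic spaces}
Call a space \emph{geodetic} if the points between any two points lie along a single geodesic. Such a space need not have any extreme point. To each point $z$ we attach a \emph{turning graph}, which records the ways in which a geodesic can pass through $z$. Proposition~\ref{identity:proposition} gives an alternating sum of lines that equals $1$ away from $z$ and equals the Euler characteristic of the turning graph at $z$.

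It follows in Theorem~\ref{geodetic:theorem} that there are at least $(n-b-1)/3$ lines. Here $b$ counts the points at which every geodesic can be continued and at which this Euler characteristic is $1$. If no line is universal then each such point has at least four neighbours. In particular, a weighted graph of maximum degree three with unique shortest paths has a universal line or at least $(n-1)/3$ lines.

\subsection{Further directions and open questions}
The arguments suggest three problems.
\begin{itemize}
\item Can the constant $1/4$ for peelable spaces be replaced by $1$? We obtain $n-1$ lines when the space is also geodetic.
\item Does every geodetic space without a universal line have linearly many lines? The smallest case left open by our method is that of a point whose turning graph is a path on four vertices.
\item Can the count in Section~\ref{split:section} be carried out without extreme points? Its main use of them is in Lemma~\ref{rays:lemma}.
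\end{itemize}

\subsection{Organisation of the paper}
Section~\ref{lines:section} fixes notation for betweenness. Section~\ref{peel:section} introduces peelable spaces, states the bound for them, and reduces it to two propositions. Section~\ref{geodetic:section} treats geodetic spaces. The two propositions are proved in Sections~\ref{rank:section} and~\ref{split:section}.

\section{Betweenness and lines}\label{lines:section}

Throughout, $(X,d)$ is a finite metric space with $n\geqslant 2$ points, and $m$ is its number of distinct lines.

\begin{definition}[Geodesic sequences]
We write $[x_0\,x_1\cdots x_k]$, and call the sequence \emph{geodesic}, if
\[
 d(x_0,x_1)+\cdots+d(x_{k-1},x_k)=d(x_0,x_k).
\]
Consecutive terms may be equal. The \emph{interval} $I(a,b)$ is the set of $x$ with $[a\,x\,b]$. A point of $I(a,b)\setminus\{a,b\}$ is \emph{strictly between} $a$ and $b$. Distinct points are \emph{neighbours} if no point is strictly between them.
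\end{definition}

In this notation
\[
 L(a,b)=\{x\in X : [x\,a\,b]\text{ or }[a\,x\,b]\text{ or }[a\,b\,x]\}.
\]
The triangle inequality gives three rules, which we use without comment. The reverse of a geodesic sequence is geodesic. A subsequence of a geodesic sequence is geodesic. Finally, if $[x_0\cdots x_k]$ and $[x_i\,y\,x_{i+1}]$, then the sequence remains geodesic when $y$ is inserted between $x_i$ and $x_{i+1}$.

If $x\neq z$, then a point of $I(z,x)\setminus\{z\}$ closest to $z$ is a neighbour of $z$. So $I(z,x)$ always contains a neighbour of $z$.

\begin{definition}[The span of the lines]
For $A\subseteq X$ let $\one_A\colon X\to\Q$ be its indicator function. Let $V$ be the vector space spanned by $\one_X$ and the functions $\one_L$, where $L$ ranges over the lines of $X$. Thus
\begin{equation}\label{dimension}
 \dim V\leqslant m+1.
\end{equation}
\end{definition}

The following lemma goes back to Menger~\cite{Menger}. Three distinct points are \emph{collinear} if one of them is between the other two.

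\begin{lemma}\label{four:lemma}
Let $A$ be a set of at most four points in which every triple is collinear. Then either $A$ can be listed as a geodesic sequence, or every point of $A$ is strictly between two others of $A$.
\end{lemma}

\begin{proof}
We may assume that $A=\{a,b,c,e\}$ has four points and that $d(a,c)$ is its largest distance. Then $b,e\in I(a,c)$. Choose the names so that $d(a,b)\leqslant d(a,e)$, and hence $d(c,e)\leqslant d(c,b)$. If $[a\,b\,e]$ or $[b\,e\,c]$ holds then $[a\,b\,e\,c]$. Otherwise, since the two inequalities rule out $[a\,e\,b]$ and $[e\,b\,c]$, collinearity forces $[b\,a\,e]$ and $[b\,c\,e]$. Then each of the four points is strictly between two others.
\end{proof}

\section{Peelable spaces}\label{peel:section}

In this section we define peelable sets, give examples, and state the first main theorem.

\begin{definition}[Peelable sets]
A point of $A\subseteq X$ is \emph{extreme} in $A$ if it is not strictly between two points of $A$. A set $Y\subseteq X$ is \emph{peelable} if every non-empty subset of $Y$ has an extreme point. It is \emph{convex} if $I(a,b)\subseteq Y$ for all $a,b\in Y$.
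\end{definition}

Removing extreme points one at a time shows that $Y$ is peelable if and only if it has a \emph{peeling order}. This is a linear order $<$ on $Y$ such that
\begin{equation}\label{peeling}
 b\text{ strictly between }a\text{ and }c\quad\Longrightarrow\quad b>\min(a,c)
\end{equation}
for all $a,b,c\in Y$. If $a<b$ we say that $b$ is \emph{later} than $a$. Every subspace of a peelable space is peelable.

\begin{example}[Subspaces of chordal graphs]\label{chordal:example}
Let $G$ be a connected chordal graph. By Dirac's theorem~\cite{Dirac} it has a vertex whose neighbours form a clique. That vertex is interior to no shortest path, so it is extreme. Deleting it leaves a connected chordal graph and changes no remaining distance. Hence $G$ is peelable, and so is every set of its vertices with the induced metric.
\end{example}

\begin{example}[Acyclic digraphs]\label{dag:example}
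Let $\varepsilon(i,j)\geqslant0$ be given for $1\leqslant i<j\leqslant n$, with
\[
 \varepsilon(i,k)\leqslant\varepsilon(i,j)+\varepsilon(j,k)\qquad(i<j<k).
\]
For instance, $\varepsilon$ may be the directed distance in a weighted acyclic digraph on $\{1,\ldots,n\}$ whose arcs go upwards and include each $i\to i+1$. Choose $R>\max\varepsilon$ and put $d(i,j)=R(j-i)+\varepsilon(i,j)$ for $i<j$. This is a metric. In it, $j$ is strictly between $i$ and $k$, where $i<k$, exactly when $i<j<k$ and the displayed inequality is an equality. So the usual order is a peeling order.

Posets are a special case. Number the elements along a linear extension, and put $\varepsilon(i,j)=0$ for comparable pairs and $\varepsilon(i,j)=2-(j-i)/n$ for incomparable ones. The collinear triples are then the three-element chains.
\end{example}

\begin{example}[Non-positive curvature]
In a $\mathrm{CAT}(0)$ space the square of the distance from a base point is strictly convex along geodesics~\cite{BH}. So any finite subset is peelable, by listing its points in decreasing order of distance from the base point.
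\end{example}

\begin{example}[Cycles]
A cycle graph of length at least four has no extreme point, so it is not peelable.
\end{example}

\begin{theorem}[Lines in peelable spaces]\label{peel:theorem}
Suppose that $X$ has no universal line, and let $Y\subseteq X$ be convex and peelable. Then
\[
 m\geqslant\frac{|Y|-1}{4}.
\]
In particular, if $X$ is peelable then $m\geqslant(n-1)/4$.
\end{theorem}

The set consisting of $n-1$ collinear points of the Euclidean plane and one point off their line is peelable and has exactly $n$ lines. So the order of growth cannot be improved.

To describe the proof, fix a peeling order on $Y$.

\begin{definition}[Steps and split points]
For $z\in Y$, let $N(z)$ be the set of neighbours of $z$ that lie in $Y$ and are later than $z$. For $v\in Y$, the set of \emph{steps} from $z$ towards $v$ is
\[
 S(z,v)=N(z)\cap I(z,v).
\]
The point $z$ is \emph{split} if $|S(z,v)|\geqslant2$ for some $v\in Y$. We write $s$ for the number of split points.
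\end{definition}

\begin{proposition}\label{rank:proposition}
Under the hypotheses of Theorem~\ref{peel:theorem}, we have $|Y|-s\leqslant m+1$.
\end{proposition}

\begin{proposition}\label{split:proposition}
Under the same hypotheses, we have $s\leqslant 3m$.
\end{proposition}

We postpone the proofs to Sections~\ref{rank:section} and~\ref{split:section}.

\begin{proof}[Proof of Theorem~\ref{peel:theorem}, assuming Propositions~\ref{rank:proposition} and~\ref{split:proposition}]
Adding the two inequalities gives $|Y|\leqslant4m+1$.
\end{proof}

\begin{corollary}
Let $X$ be a set of $n$ vertices of a connected chordal graph with the induced metric, or a space as in Example~\ref{dag:example}. Then $X$ has a universal line or at least $(n-1)/4$ lines.
\end{corollary}

\begin{proof}
These spaces are peelable by Examples~\ref{chordal:example} and~\ref{dag:example}.
\end{proof}

\section{Geodetic spaces}\label{geodetic:section}

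We now drop the assumption that extreme points exist, and assume instead that geodesics are unique.

\begin{definition}[Geodetic spaces]
The space $X$ is \emph{geodetic} if any two points $x,y\in I(a,b)$ satisfy $[a\,x\,y\,b]$ or $[a\,y\,x\,b]$.
\end{definition}

The vertex set of a connected graph with positive edge lengths is geodetic whenever shortest paths are unique. This is the case, for example, when the lengths are linearly independent over $\Q$. In a geodetic space, each interval $I(z,x)$ with $x\neq z$ contains exactly one neighbour of $z$. We denote it by $c_z(x)$.

\begin{definition}[The turning graph]
The \emph{turning graph} $T(z)$ of a point $z$ has the neighbours of $z$ as its vertices, with an edge $\{c,c'\}$ whenever $[c\,z\,c']$. Its Euler characteristic, the number of vertices minus the number of edges, is denoted $\chi(z)$.
\end{definition}

\begin{proposition}\label{identity:proposition}
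If $X$ is geodetic then for every $z\in X$ we have
\begin{equation}\label{identity}
 \sum_{c\in T(z)}\one_{L(z,c)}\;-\sum_{\{c,c'\}\in E(T(z))}\one_{L(c,c')}
 \;=\;\one_X+\bigl(\chi(z)-1\bigr)\one_{\{z\}}.
\end{equation}
\end{proposition}

\begin{proof}
All the lines on the left contain $z$, so both sides take the value $\chi(z)$ at $z$. Let $x\neq z$, put $c_0=c_z(x)$, and let $D$ be the set of neighbours $c$ of $z$ with $[x\,z\,c]$. Note that $c_0\notin D$.

For a neighbour $c$ of $z$, the relation $[z\,x\,c]$ forces $x=c$. So $x\in L(z,c)$ if and only if $c=c_0$ or $c\in D$. The first sum therefore takes the value $1+|D|$ at $x$.

Let $\{c,c'\}$ be an edge of $T(z)$. Since $X$ is geodetic, $I(c,c')=\{c,z,c'\}$. So if $x\in L(c,c')$ then, after exchanging $c$ and $c'$ if necessary, we have $[x\,c\,c']$. This gives $[x\,c\,z\,c']$, so that $c=c_0$ and $c'\in D$. Conversely, if $c'\in D$ then $[x\,c_0\,z\,c']$, so $\{c_0,c'\}$ is an edge and $x\in L(c_0,c')$. The second sum therefore takes the value $|D|$ at $x$, and the difference is $1$.
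\end{proof}

\begin{remark}
The terms in this proof cancel by matching $(z,c)$ with $(c_0,z,c)$. Inserting a distinguished point into a geodesic tuple in this way is the device behind the contracting homotopies of Hepworth and Willerton for magnitude chains~\cite{HW}.
\end{remark}

Equation~\eqref{identity} isolates $z$ unless $\chi(z)=1$. Some of the remaining points can be counted directly.

\begin{definition}[Ends and balanced points]
A point $z$ is an \emph{end} if there is an $x\neq z$ such that no $y\neq z$ satisfies $[x\,z\,y]$. It is \emph{balanced} if it is not an end and $\chi(z)=1$.
\end{definition}

\begin{theorem}[Lines in geodetic spaces]\label{geodetic:theorem}
Let $X$ be geodetic, with $b$ balanced points. Then
\[
 m\geqslant\frac{n-b-1}{3}.
\]
If $X$ has no universal line, then every balanced point has at least four neighbours.
\end{theorem}

\begin{proof}
By~\eqref{identity}, the space $V$ contains $\one_{\{z\}}$ whenever $\chi(z)\neq1$. So by~\eqref{dimension} there are at most $m+1$ such points.

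Let $z$ be an end, with $x$ as in the definition. Choose $x'$ as far from $z$ as possible subject to $[z\,x\,x']$. No $y\neq x'$ satisfies $[z\,x'\,y]$, by the choice of $x'$. No $y\neq z$ satisfies $[x'\,z\,y]$, since this would give $[x\,z\,y]$. Hence $L(z,x')=I(z,x')$. The points of this line form a geodesic sequence from $z$ to $x'$, so $\{z,x'\}$ is its only pair at maximal distance. Each line therefore accounts for at most two ends. Altogether $n\leqslant(m+1)+2m+b$, which is the first claim.

Now suppose that $X$ has no universal line and that $z$ is not an end. For each $x\neq z$ there is then a neighbour $c$ of $z$ with $[x\,z\,c]$, and $\{c_z(x),c\}$ is an edge of $T(z)$. Taking $x$ to be a neighbour shows that $T(z)$ has no isolated vertex. Moreover, no vertex $c^\ast$ meets every edge of $T(z)$. Otherwise each $x\neq z$ would satisfy $c_z(x)=c^\ast$ or $[x\,z\,c^\ast]$, and $L(z,c^\ast)$ would be universal.

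A graph with at most three vertices, no isolated vertex and Euler characteristic $1$ is a path with one or two edges. Such a path has a vertex meeting every edge. So a balanced point has at least four neighbours.
\end{proof}

\begin{corollary}[Sparse weighted graphs]
Let $X$ be the vertex set of a connected weighted graph with unique shortest paths, and suppose that $X$ has no universal line. If $k$ vertices have degree at most three, then $m\geqslant(k-1)/3$. In particular, if the average degree is at most $4-\eta$, then $m\geqslant(\eta n-3)/9$.
\end{corollary}

\begin{proof}
Neighbours in $X$ are joined by an edge of the graph, so a vertex of degree at most three is not balanced. This gives the first claim. For the second, the sum of the degrees is at least $k+4(n-k)$, so $k\geqslant\eta n/3$.
\end{proof}

\begin{corollary}
A geodetic peelable space with no universal line has at least $n-1$ lines.
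\end{corollary}

\begin{proof}
A geodetic space has no split points, so this follows from Proposition~\ref{rank:proposition}.
\end{proof}

\section{Proof of the rank bound}\label{rank:section}

Here we prove Proposition~\ref{rank:proposition}. For the rest of the paper $X$ has no universal line, and $Y\subseteq X$ is a convex set with a fixed peeling order.

\begin{lemma}\label{steps:lemma}
Let $z,x\in Y$ with $z<x$.
\begin{enumerate}
\item Every point of $I(z,x)\setminus\{z\}$ lies in $Y$ and is later than $z$. In particular $S(z,x)\neq\emptyset$.
\item For $c\in N(z)$, we have $x\in L(z,c)$ if and only if $c\in S(z,x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part follows from convexity and~\eqref{peeling}, since $I(z,x)$ contains a neighbour of $z$. For the second, $[x\,z\,c]$ would place $z$ strictly between two later points, which is impossible. The relation $[z\,x\,c]$ forces $x=c$. So $x\in L(z,c)$ if and only if $[z\,c\,x]$.
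\end{proof}

\begin{lemma}\label{isolate:lemma}
If $z\in Y$ is not split, then there is $\varphi_z\in V$ such that $\varphi_z(z)\neq0$, and $\varphi_z(x)=0$ for all $x\in Y$ later than $z$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{rank:proposition}, assuming Lemma~\ref{isolate:lemma}]
As $z$ and $x$ range over the points of $Y$ that are not split, the matrix $(\varphi_z(x))$ is triangular with non-zero diagonal. So the $|Y|-s$ functions $\varphi_z$ are linearly independent. Now apply~\eqref{dimension}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{isolate:lemma}]
If $z$ is the last point of $Y$, take $\varphi_z=\one_X$. Otherwise $N(z)\neq\emptyset$. Since $z$ is not split, Lemma~\ref{steps:lemma} shows that $|S(z,x)|=1$ for every later $x$. There are two cases.

Suppose that $|N(z)|\geqslant2$, and put
\[
 \varphi_z=\sum_{c\in N(z)}\one_{L(z,c)}-\one_X.
\]
Its value at $z$ is $|N(z)|-1\neq0$. By Lemma~\ref{steps:lemma}, its value at a later point $x$ is $|S(z,x)|-1=0$.

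Suppose instead that $N(z)=\{c\}$, so that $[z\,c\,x]$ for every later $x$. As $L(z,c)$ is not universal, we can choose $w\in X\setminus L(z,c)$. Put $\varphi_z=\one_{L(z,w)}$, which has value $1$ at $z$. If a later point $x$ belonged to $L(z,w)$, then one of the following would hold.
\begin{itemize}
\item $[w\,z\,x]$. Then $[w\,z\,c\,x]$.
\item $[z\,x\,w]$. Then $[z\,c\,x\,w]$.
\item $[z\,w\,x]$. Then $w$ lies in $Y$ and is later than $z$ by Lemma~\ref{steps:lemma}, so $[z\,c\,w]$.
\end{itemize}
Each case gives $w\in L(z,c)$, a contradiction.
\end{proof}

\section{Proof of the bound on split points}\label{split:section}

It remains to prove Proposition~\ref{split:proposition}. We will assign to each split point a pair that cannot be extended beyond one of its two points, and then study how such pairs can generate the same line.

\begin{definition}[Rays]
A \emph{ray} is a pair $(a,v)$ of points of $Y$ such that $S(a,v)\neq\emptyset$ and such that no $x\in Y\setminus\{v\}$ satisfies $[a\,v\,x]$. We call $v$ its \emph{tip}. Its \emph{type} is the pair $(L(a,v),v)$.
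\end{definition}

Pairs that generate a common line were classified in~\cite{ACHKS}, and studied further in~\cite{Huang}. For rays most of the possibilities in that classification disappear.

\begin{lemma}\label{rays:lemma}
Let $(a_1,v_1)$ and $(a_2,v_2)$ be rays with $L(a_1,v_1)=L(a_2,v_2)$.
\begin{enumerate}
\item If $v_1=v_2=v$ and $a_1\leqslant a_2$, then $[a_1\,a_2\,v]$.
\item If $v_1\neq v_2$, then $a_1\neq a_2$ and $[v_1\,a_2\,a_1\,v_2]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any three distinct points of the set $\{a_1,v_1,a_2,v_2\}$ include both points of one of the rays, and the third lies on their line. So every triple is collinear. The set lies in $Y$, so it has an extreme point, and Lemma~\ref{four:lemma} lists it as a geodesic sequence. Each $v_i$ is the first or last term of this sequence, since otherwise some other term $x$ would satisfy $[a_i\,v_i\,x]$. Choose $c_i\in S(a_i,v_i)$.

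For the first part we may assume $a_1<a_2$. Either $[a_1\,a_2\,v]$ or $[a_2\,a_1\,v]$. The latter gives $[a_2\,a_1\,c_1]$, which places $a_1$ strictly between two later points. So the former holds.

For the second part, $v_1$ and $v_2$ are the two ends of the sequence. If the conclusion fails then $[v_1\,a_1\,a_2\,v_2]$, possibly with $a_1=a_2$, and hence $[c_1\,a_1\,a_2\,c_2]$. The earlier of $a_1$ and $a_2$ is then strictly between $c_1$ and $c_2$. Both of these are later than it, contradicting~\eqref{peeling}.
\end{proof}

\begin{lemma}\label{types:lemma}
There are at most $2m$ types of rays.
\end{lemma}

\begin{proof}
It is enough to rule out three rays $(a_i,v_i)$, $i=1,2,3$, with the same line and distinct tips. Given such rays, write $r_i=d(a_i,v_i)$ and $e_{ij}=d(a_i,a_j)$. For $i\neq j$, Lemma~\ref{rays:lemma} gives $e_{ij}>0$ and
\[
 d(a_i,v_j)=r_j-e_{ij},\qquad d(v_i,v_j)=r_i+r_j-e_{ij}.
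\]
The inequality $d(v_2,v_3)\leqslant d(v_2,a_1)+d(a_1,v_3)$ now reads $e_{12}+e_{13}\leqslant e_{23}$. Adding it to the two inequalities obtained by permuting the indices gives $e_{12}+e_{13}+e_{23}\leqslant0$, which is false.
\end{proof}

For each split point $z$, choose $v(z)\in Y$ as far from $z$ as possible subject to $|S(z,v(z))|\geqslant2$. Then $(z,v(z))$ is a ray. Indeed, $[z\,v(z)\,x]$ implies $S(z,v(z))\subseteq S(z,x)$, so $x=v(z)$ by maximality.

\begin{definition}[Shadowed points]
A split point $z$ is \emph{shadowed} if there is a later split point $z^\ast$ such that $(z,v(z))$ and $(z^\ast,v(z^\ast))$ have the same type. We fix one such $z^\ast$ for each shadowed $z$.
\end{definition}

A shadowed point does not get a new type from its own ray. The next lemma shows that it gets one from each of its steps.

\begin{lemma}\label{injective:lemma}
Let $z$ be shadowed and let $c\in S(z,v(z))$. Then $(c,v(z))$ is a ray, and its type determines the pair $(z,c)$.
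\end{lemma}

\begin{proof}[Proof of Proposition~\ref{split:proposition}, assuming Lemma~\ref{injective:lemma}]
Distinct split points that are not shadowed have rays of distinct types. By Lemma~\ref{types:lemma} there are at most $2m$ of them. Each shadowed point $z$ has at least two steps towards $v(z)$, and by Lemma~\ref{injective:lemma} all of these steps give distinct types. So there are at most $m$ shadowed points, and $s\leqslant3m$.
\end{proof}

To prove Lemma~\ref{injective:lemma} we first locate the steps of a shadowed point.

\begin{lemma}\label{locate:lemma}
Let $z$ be shadowed, put $v=v(z)$, and let $c\in S(z,v)$.
\begin{enumerate}
\item We have $[z\,c\,z^\ast\,v]$, and these four points are distinct.
\item The pair $(c,v)$ is a ray.
\item If $c'\in S(z,v)$ and $c'\neq c$, then $c'\notin L(c,v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{rays:lemma} gives $[z\,z^\ast\,v]$, and these three points are distinct. Let $x\in I(z,v)$. Then $x\in Y$ and $x\in L(z,v)=L(z^\ast,v)$. Since $(z^\ast,v)$ is a ray, $[z^\ast\,v\,x]$ forces $x=v$. So $[x\,z^\ast\,v]$ or $[z^\ast\,x\,v]$, and therefore
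\begin{equation}\label{cut}
 [z\,x\,z^\ast\,v]\quad\text{or}\quad[z\,z^\ast\,x\,v].
\end{equation}

Apply this with $x=c$. If $[z\,z^\ast\,c]$ holds then $c=z^\ast$, because $c$ is a neighbour of $z$. But there is a second step $c'\in S(z,v)$, and~\eqref{cut} would then give $[z\,c'\,c]$ or $[z\,c\,c']$. This is impossible for distinct neighbours of $z$. Hence $c\neq z^\ast$ and $[z\,c\,z^\ast\,v]$, which proves the first part.

For the second part, if $x\in Y$ and $[c\,v\,x]$, then $[c\,z^\ast\,v\,x]$ and so $x=v$. It remains to find a step from $c$ towards $v$. Choose $e\in S(z^\ast,v)$. Then $z^\ast$ is strictly between $c$ and $e$, and $e>z^\ast$, so $c<z^\ast$ by~\eqref{peeling}. Lemma~\ref{steps:lemma} now shows that $S(c,z^\ast)$ is non-empty, and this set is contained in $S(c,v)$.

For the third part, $[c\,c'\,v]$ would give $[z\,c\,c']$, while $[c'\,c\,v]$ would give $[z\,c'\,c]$. Both are impossible for distinct neighbours of $z$. Finally, $[c\,v\,c']$ would give $c'=v$ by the second part, contradicting the first part for $c'$.
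\end{proof}

\begin{proof}[Proof of Lemma~\ref{injective:lemma}]
We have just seen that $(c,v(z))$ is a ray. Suppose that $(z_1,c_1)$ and $(z_2,c_2)$ give the same type, so that
\[
 v(z_1)=v(z_2)=v,\qquad L(c_1,v)=L(c_2,v).
\]
We may assume that $c_1\leqslant c_2$. Then $[c_1\,c_2\,v]$ by Lemma~\ref{rays:lemma}.

We first show that $c_1=c_2$. Since $[z_2\,c_2\,v]$, the point $z_2$ lies on $L(c_2,v)=L(c_1,v)$. We cannot have $[c_1\,v\,z_2]$, because $(c_1,v)$ is a ray and $z_2\neq v$. Nor can we have $[c_1\,z_2\,v]$. For then a second step $c_2'\in S(z_2,v)$ would satisfy $[c_1\,z_2\,c_2'\,v]$, and so would lie on $L(c_1,v)=L(c_2,v)$, contrary to Lemma~\ref{locate:lemma}. Therefore $z_2\neq c_1$ and $[z_2\,c_1\,v]$. This gives $[z_2\,c_1\,c_2\,v]$, and since $c_2$ is a neighbour of $z_2$ we conclude that $c_1=c_2$. Call this point $c$.

Next we show that $z_1=z_2$. We have $[z_2\,c\,v]$, and Lemma~\ref{locate:lemma} gives $[c\,z_1^\ast\,v]$. So $[z_2\,c\,z_1^\ast\,v]$, and hence
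\[
 z_2\in L(z_1^\ast,v)=L(z_1,v).
\]
As $(z_1,v)$ is a ray and $z_2\neq v$, this means that $[z_1\,z_2\,v]$ or $[z_2\,z_1\,v]$. Inserting $c$ gives $[z_1\,z_2\,c]$ or $[z_2\,z_1\,c]$. Both $z_1$ and $z_2$ are neighbours of $c$, so in either case $z_1=z_2$.
\end{proof}

\end{document}
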